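\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Aut{\operatorname{Aut}}
\def\per{\operatorname{per}}
\def\pf{\noindent {\it Proof:} }
\def\qed{\hfill $\Box$ \\}

\begin{document}

\title{\bf The division ring of $U_q(\mathfrak{sl}_2)$ and \\ its wild automorphisms\footnote{
{\bf Keywords}. Quantum group, quantum torus, division ring, wild automorphism, Cremona group.
\hfil\break
{\bf 2020 Mathematics Subject Classification}. Primary: 16W20, 16K40. Secondary: 17B37, 14E07, 39A13.}}
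\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_F$ be the division ring generated over a field $F$ by $u,v$ with $vu=quv$, where $q$ is not a root of unity. The division ring of $U_q(\mathfrak{sl}_2)$ is of this kind. An automorphism of $D_F$ is {\it tame} if it is composed of inner automorphisms, automorphisms of $F$, and the shears
\[
(u,v)\mapsto (u,f(u)v),\qquad\qquad (u,v)\mapsto (f(v)u,v).
\]
The cyclic symmetry of the equitable presentation is tame, and it has been asked whether every automorphism is. We show that the answer is no whenever $F$ has a separable extension of degree at least $25$. This covers every perfect field that is neither algebraically closed nor real closed. The wild automorphisms are explicit: they fix $Z=u+au^{-1}+v$ and act on $u$ by a fractional linear map with coefficients in $F[Z]$. We detect them by a homomorphism onto a free group that kills every tame automorphism. It follows that for $U_q(\mathfrak{sl}_2)$ over any field $\K$, every group of cardinality at most $|\K|$ is a quotient of the automorphism group of its division ring.
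\end{abstract}

\section{The division ring of $U_q(\mathfrak{sl}_2)$}

Throughout, $\K$ is a field and $q\in\K$ is nonzero and not a root of unity. We put $\Gamma=\{\pm q^n \mid n\in\Z\}$.

\begin{definition}\rm
For a field $F\supseteq \K$, let $A_F$ be the $F$-algebra with generators $u^{\pm1},v^{\pm1}$ and the relation $vu=quv$. It is a simple noetherian domain \cite{MR}. Let $D_F$ be its division ring of fractions.
\end{definition}

\noindent Expansion in $F(u)((v))$ shows that every nonconstant element of $F(u)$ has centralizer $F(u)$ in $D_F$. In particular the center of $D_F$ is $F$.

By \cite[Theorem 2.1]{ITW}, the algebra $U_q(\mathfrak{sl}_2)$ over $\K$ is presented by the equitable generators $x^{\pm1},y,z$ and the relations
\[
qxy-q^{-1}yx=qyz-q^{-1}zy=qzx-q^{-1}xz=q-q^{-1}.
\]
Its Casimir element is $\Lambda=qx+q^{-1}y+qz-qxyz$ \cite{Ter}.

\begin{lemma}\label{lem:uq}
The division ring of $U_q(\mathfrak{sl}_2)$ is $D_F$, with $q^2$ in place of $q$, where $F=\K(\Lambda)$, $u=1-xz$ and $v=x$.
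\end{lemma}
\pf By \cite[Theorem 2.1]{ITW}, $v$ is the Cartan generator and $u$ is a nonzero multiple of the raising Chevalley generator. So $vu=q^2uv$, and the elements $\Lambda^iu^jv^l$ are linearly independent by the PBW theorem. They generate the division ring, since $z=v^{-1}(1-u)$ and $y=v^{-1}+(q\Lambda-v^{-1}-q^2v)u^{-1}$. \qed

\section{Tame automorphisms}

Fix a field $F\supseteq\K$; the case $F=\K$ is allowed. Let $G$ be the group of $\K$-algebra automorphisms of $D_F$. We regard $\Aut(F/\K)$ as the subgroup that fixes $u$ and $v$.

\begin{definition}\rm
A {\it shear} is an $F$-linear automorphism that sends $(u,v)$ to $(u,f(u)v)$ or to $(f(v)u,v)$, where $f$ is a nonzero rational function. An element of $G$ is {\it tame} if it lies in the subgroup generated by the shears, the inner automorphisms and $\Aut(F/\K)$. Otherwise it is {\it wild}.
\end{definition}

\begin{definition}\rm
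A {\it frame} of $D_F$ is the image of $(u,v)$ under an $F$-linear automorphism. A {\it coordinate} is a member of a frame.
\end{definition}

\noindent The shears generate all the monomial automorphisms, such as $(u,v)\mapsto(v,u^{-1})$. So each coordinate is the first member of a frame. If $U,V$ are the members of a frame, then $U+V=U(1+U^{-1}V)$ is a coordinate.

\begin{note}\label{note:tame}\rm
An $F$-linear automorphism that fixes $u$ or $v$ is a shear. So an $F$-linear automorphism is tame once it agrees with a tame one on $u$ or on $v$. For example, the rotation $x\mapsto y\mapsto z\mapsto x$ is an automorphism of the division ring in Lemma \ref{lem:uq}. It is tame, because $y$ is the sum of the members of a frame obtained by shears. On finite dimensional modules the rotation is realized by the operator $\Omega$ of \cite[Theorem 7.5]{ITW}.
\end{note}

\noindent Our goal is to show that the tame automorphisms form only a small part of $G$. See Remark \ref{rem:hist} for the history of this question.

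\section{The automorphisms $\omega_g$}

Here we construct the automorphisms that will turn out to be wild. Fix $a\in F^\times$ and put
\[
Z=u+au^{-1}+v.
\]
Let $X$ be an indeterminate. Each $g\in F(X)$ can be written uniquely as $\alpha(X+aX^{-1})+\beta(X+aX^{-1})X$ with rational functions $\alpha,\beta$. Define
\[
\langle g\rangle=\alpha(Z)+\beta(Z)u.
\]

\begin{lemma}\label{lem:omega}
For nonzero $g\in F(X)$ there is an $F$-linear automorphism $\omega_g$ of $D_F$ with
\[
\omega_g(Z)=Z,\qquad\qquad \omega_g(u)=\langle Xg\rangle\langle g\rangle^{-1}.
\]
Moreover $\omega_g\omega_h=\omega_{gh}$.
\end{lemma}
\pf Let $\tilde D$ be a copy of $D_F$ with generators $X,Y$ and $YX=qXY$. For $h\in F(X)$ write $h^\tau=h(aX^{-1})$ and $M_h=h+h^\tau Y$. In $\tilde D$ put $Z=X+aX^{-1}$, $Z'=X+aqX^{-1}$ and $u=M_XM_1^{-1}$. One checks that $ZM_h=M_{Zh}$ and $M_hZ'=M_{Z'h}$. Hence $M_h=\langle h\rangle M_1$, and
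\[
M_1Z'M_1^{-1}=(1-q)u+qZ,\qquad M_XZ'M_1^{-1}=Zu+(q-1)a.
\]
The second expression is $u$ times the first, so $Zu-quZ=(1-q)(u^2+a)$. Thus $v=Z-u-au^{-1}$ satisfies $vu=quv$. If $v=0$ then $u$ commutes with $Z$, so $u\in F(X)$, contrary to $u(1+Y)=X+aX^{-1}Y$. Therefore $u,v$ give an embedding $D_F\subseteq\tilde D$.

The automorphism $X\mapsto X$, $Y\mapsto g^\tau Yg^{-1}$ of $\tilde D$ sends $M_h$ to $M_{hg}g^{-1}$. So it fixes $Z$ and sends $u$ to $\langle Xg\rangle\langle g\rangle^{-1}$. It therefore maps $D_F$ into itself. These automorphisms are multiplicative in $g$, so they restrict to automorphisms of $D_F$. \qed

\section{Directions}

Let $k$ be an algebraic closure of $F$, and abbreviate $A=A_k$ and $D=D_k=k\otimes_FD_F$. Until further notice, frames and coordinates are those of $D$.

A {\it direction} is a primitive vector $\nu\in\Z^2$. We identify it with the valuation given on Laurent polynomials by the minimum of $\nu(u^iv^j)=\nu\cdot(i,j)$ over the terms. Put
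\[
t=t_\nu=u^{\nu(v)}v^{-\nu(u)},
\]
and let $s$ be a monomial with $\nu(s)=1$. Then $st=qts$, and the residue field of $\nu$ on $D$ is $k(t)$. We write $\nu_0=(0,1)$, so that $t_{\nu_0}=u$.

For a field $E\supseteq k$, the algebra $A_E$ lies in the completion $\hat A_\nu=E[t^{\pm1}]((s))$. A nonzero $f\in\hat A_\nu$ has an initial term $f_0(t)s^n$. The nonzero roots of $f_0$ are the {\it roots of $f$ in direction $\nu$}. For $f\in A_E$, their number is the lattice length of the edge of the Newton polygon with inner normal $\nu$. Up to powers of $q$, the roots of a product are those of its factors.

\begin{lemma}\label{lem:val}
Every $\K$-algebra automorphism $\phi$ of $D$ permutes the directions, by $\phi\nu=\nu\circ\phi^{-1}$. The residue of $\phi(t_\nu)$ at $\phi\nu$ is $\lambda_\nu(\phi)\,t_{\phi\nu}$ for some $\lambda_\nu(\phi)\in k^\times$. If $\phi$ preserves $D_F$, then $\lambda_\nu(\phi)\in F^\times$.
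\end{lemma}
\pf Take a valuation of $D$ onto $\Z$ that is trivial on $k$. It is invariant under conjugation. Each term of $f\in A$ is a $k$-linear combination of conjugates of $f$ by monomials. So the value of $f$ is the least value of its terms, and the valuation is a direction.

Conjugation by any element of value $1$ acts on the residue field by $t\mapsto qt$. So the residue of $\phi(t_\nu)$ is a function $\psi$ of degree one with $\psi(qt)=q\psi(t)$, that is, a multiple of $t$. Residues of elements of $D_F$ lie in $F(t)$. \qed

\begin{corollary}\label{cor:two}
A coordinate has value $0$ in exactly two directions. Its residues there have the form $\lambda t$ and $\lambda't^{-1}$ with $\lambda,\lambda'\in k^\times$.
\end{corollary}
\pf This holds for $u$. Apply Lemma \ref{lem:val}. \qed

\section{The roots of a module}

Fix a field $E\supseteq k$. Modules are right modules unless stated otherwise. We call an $A_E$-module {\it small} if it is finitely generated and torsion. Let $(\xi,\eta)$ be a frame whose members have the form $u^iv^j$.

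\begin{lemma}\label{lem:small}
For all but finitely many $\xi$, a small module $M$ is free of finite rank over $E[\xi^{\pm1}]$. Consequently $M$ has finite length, and it is the cokernel of an injective square matrix $\eta-T$, with $T$ invertible over $E[\xi^{\pm1}]$. Every left or right $A$-submodule of $D$ is flat.
\end{lemma}
\pf If no edge of the Newton polygon of $f$ is parallel to $\xi$, then $A_E/fA_E$ is finitely generated over $E[\xi^{\pm1}]$. So the same holds for $M$, for almost all $\xi$. The $E[\xi^{\pm1}]$-torsion of $M$ is a finite dimensional submodule. It is zero, since the eigenvalues of $\xi$ on it are nonzero and stable under multiplication by $q$. So $M$ and all its subquotients are free. Take for $T$ the matrix of $\eta$. It follows that one-sided ideals of $A$ are projective. A submodule of $D$ is a directed union of modules isomorphic to such ideals. \qed

\noindent We always choose $\xi$ in this way for the finitely many modules at hand. Define
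\[
A^\pm=E((\xi^{\pm1}))[\eta^{\pm1}],\qquad M^\pm=M\otimes_{A_E}A^\pm,\qquad \hat M=M^+\oplus M^-.
\]
The rings $A^\pm$ are principal ideal domains, and $M\mapsto\hat M$ is exact. A direction with $\pm\nu(\xi)>0$ is said to be {\it on the side} $\pm$; in that case $A^\pm\subseteq\hat A_\nu$. For $b\in E^\times$ put
\[
S_{\nu,b}=\hat A_\nu/(t_\nu-b)\hat A_\nu=E((s)).
\]
Here $t_\nu$ acts on $s^n$ as the scalar $q^nb$.

\begin{lemma}\label{lem:simple}
The following {\rm (i)--(iii)} hold for directions on the side $\pm$.
\begin{enumerate}
\item[{\rm (i)}] $S_{\nu,b}$ is a simple $A^\pm$-module of dimension $|\nu(\xi)|$ over $E((\xi^{\pm1}))$. It is isomorphic to $A^\pm/(t_\nu-b)A^\pm$.
\item[{\rm (ii)}] $t_\nu-b$ is bijective on $S_{\nu',b'}$ unless $\nu'=\nu$ and $b'\in bq^{\Z}$. In that case $S_{\nu',b'}\cong S_{\nu,b}$, and $t_\nu-b$ kills a line and is bijective on a complement.
\item[{\rm (iii)}] Suppose that the roots of a nonzero $f\in A^\pm$ lie in $E$. Then the composition factors of $A^\pm/fA^\pm$ are the $S_{\nu,b}$, where $b$ runs over the roots of $f$ in all directions $\nu$ on this side.
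\end{enumerate}
\end{lemma}
\pf (i) Put $r=|\nu(\xi)|$. The dimension is $r$. For $w\ne0$, the orders of $w,w\eta,\ldots,w\eta^{r-1}$ in $s$ are distinct modulo $r$, so these vectors form a basis. The module $A^\pm/(t_\nu-b)A^\pm$ maps onto $S_{\nu,b}$ and also has dimension $r$.

\noindent (ii) If $\nu'\neq\nu$ then $\nu'(t_\nu)\ne0$, so $t_\nu-b$ is a unit of $\hat A_{\nu'}$. If $\nu'=\nu$ then $t_\nu$ is diagonal.

\noindent (iii) The difference between the extreme exponents of $\eta$ in $f$ equals $\dim A^\pm/fA^\pm$. It also equals $\sum|\nu(\xi)|$, summed over the roots. We use induction on this number. Choose a root $b$, in a direction $\nu$, such that $q^nb$ is not a root in that direction for any $n>0$. Then $wf=0$ can be solved recursively for $w=1+w_1s+\cdots\in S_{\nu,b}$. The annihilator of $w$ is some $f_1A^\pm$, and $f=f_1f_2$. The element $f_1$ has the root $b$ in direction $\nu$, and by (i) it has no other root. Apply induction to $f_2$. \qed

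\begin{definition}\rm
An $A_E$-module $M$ is {\it split} if it is a subquotient of some $A_E/fA_E$, where $f\neq0$ has all its roots in $E$. Let $M_{\nu,b}$ be the generalized kernel of $t_\nu-b$ on $M\otimes_{A_E}\hat A_\nu$. We say that $b$ is a {\it root of $M$} in direction $\nu$ with multiplicity $\dim M_{\nu,b}$.
\end{definition}

\noindent These spaces do not depend on $\xi$. Multiplication by $s$ identifies $M_{\nu,b}$ with $M_{\nu,qb}$, so we take roots modulo $q^{\Z}$.

\begin{lemma}\label{lem:dec}
For split $M$ we have
\[
M^\pm\cong\bigoplus_{\nu,b} M_{\nu,b}\otimes_{E[t_\nu^{\pm1}]}A^\pm,
\]
where $\nu$ runs over the side $\pm$ and $b$ over $E^\times/q^{\Z}$. The number $\dim M_{\nu,b}$ is the multiplicity of $S_{\nu,b}$ in $M^\pm$, and $t_\nu-b$ is bijective on $M^\pm/M_{\nu,b}$. If $\nu(\xi)=0$ then $M_{\nu,b}=0$.
\end{lemma}
\pf First let $M_{\nu,b}$ stand for the generalized kernel on $M^\pm$. By Lemma \ref{lem:simple}(ii) and the snake lemma, this is an exact functor on iterated extensions of the modules $S_{\nu',b'}$, and $t_\nu-b$ is bijective on the quotient. The natural map from the direct sum to $M^\pm$ is an isomorphism for simple modules, and hence in general. Tensoring with $\hat A_\nu$ kills the summands of the other directions and does not change those of direction $\nu$. So the two meanings of $M_{\nu,b}$ agree. If $\nu(\xi)=0$, then $\eta-T$ is invertible over $\hat A_\nu$. \qed

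\begin{lemma}\label{lem:bal}
Let $M$ be split, with $\ell_\nu$ roots in direction $\nu$. Then $\sum\ell_\nu\nu=0$, and the product of all the roots of $M$ lies in $\Gamma$.
\end{lemma}
\pf The modules $M^+$ and $M^-$ have the same dimension, so $\sum\ell_\nu\nu(\xi)=0$. The determinant of $T$ is a scalar multiple of a power of $\xi$. A change of basis in $M^\pm$ alters its leading term by a power of $q$. On $S_{\nu,b}$, in the basis $1,\eta,\eta^2,\ldots$, the determinant is $(b^{-1}\xi^{\nu(\eta)})^{\pm1}$ modulo $\Gamma$, where the sign is the side of $\nu$. Compare the products over the two sides. \qed

\noindent Thus the numbers $\ell_\nu$ are the edge lengths of a convex lattice polygon $P_M$, possibly a segment, which is defined up to translation. For lattice polygons we use the mixed area
\begin{equation}\label{eq:mixed}
P\cdot P'=-\sum_\nu\ell_\nu(P')\min_P\nu .
\end{equation}
It is symmetric and biadditive, and $P\cdot P$ is twice the area of $P$.

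\section{An exact sequence}

In this section we compare the extensions of two split modules with the extensions of their completions. A star denotes the dual over $E$.

\begin{proposition}\label{prop:ext}
Let $M,N$ be split $A_E$-modules with $\Hom(M,N)=0$ and $\Hom(N,M)=0$. Then there is an exact sequence
\begin{equation}\label{eq:seq}
\Ext^1(N,M)^*\longrightarrow\Ext^1(M,N)\longrightarrow\Ext^1(\hat M,\hat N)\longrightarrow0 ,
\end{equation}
compatible with semilinear automorphisms of the pair $M,N$. Moreover
\[
\dim\Ext^1(M,N)=P_M\cdot P_N,\qquad
\Ext^1(\hat M,\hat N)=\bigoplus_{\nu,b}\Ext^1_{E[t]}(M_{\nu,b},N_{\nu,b}).
\]
\end{proposition}
\pf The last formula follows from Lemma \ref{lem:dec}. Put $\mathcal N=\Hom_{E[\xi^{\pm1}]}(M,N)$, and define $\Phi$ on $\mathcal N$ by $(\Phi\psi)(m)=\psi(m\eta)\eta^{-1}$. By Lemma \ref{lem:small}, the kernel and cokernel of $\Phi-1$ are $\Hom(M,N)$ and $\Ext^1(M,N)$. The same holds for the completion $\hat{\mathcal N}=\mathcal N^+\oplus\mathcal N^-$. Tensor $\mathcal N$ with
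\[
0\to E[\xi^{\pm1}]\to E((\xi))\oplus E((\xi^{-1}))\to E[[\xi^{\pm1}]]\to0,
\]
whose last term consists of the two-sided formal series. The constant term of the trace identifies $\mathcal N\otimes E[[\xi^{\pm1}]]$ with $\Hom_{E[\xi^{\pm1}]}(N,M)^*$, compatibly with $\Phi$. The snake lemma for $\Phi-1$ now gives (\ref{eq:seq}).

It remains to find the index $\dim\ker-\dim\operatorname{coker}$ of $\Phi-1$ on $\mathcal N$. Choose lattices $J\subseteq J'$ in $\hat{\mathcal N}$, over $E[[\xi]]\times E[[\xi^{-1}]]$, with $\Phi J\subseteq J'$. The maps from $\mathcal N$ to $\hat{\mathcal N}/J$ and to $\hat{\mathcal N}/J'$ have finite indices, which differ by $\dim J'/J$. So the index that we want is
\[
\operatorname{index}\bigl(\Phi-1:\hat{\mathcal N}/J\to\hat{\mathcal N}/J'\bigr)-\dim J'/J .
\]
This number is independent of the lattices and is additive in exact sequences. We may therefore compute it on the pieces $W=\Hom_{E((\xi^{\pm1}))}(S_{\nu,b},S_{\nu',b'})$, where $\nu,\nu'$ are on the same side.

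Write $r=|\nu(\xi)|$, $l=\nu(\eta)$, and define $r',l'$ similarly. Give the two modules the valuations $\operatorname{ord}_s/r$ and $\operatorname{ord}_s/r'$. Then $\Phi$ adds $\mu=l/r-l'/r'$ to the induced valuation on $W$. Let $J$ consist of the elements of nonnegative value.
\begin{itemize}
\item If $\mu>0$, then $\Phi-1$ is bijective on $W$ and on $J$. The contribution is $0$.
\item If $\mu<0$, then $\Phi-1$ is bijective on $W$ and maps $J$ onto $J'=\Phi J$. The contribution is $-\dim J'/J=rr'\mu$.
\item If $\mu=0$, then $\Phi$ acts on the successive finite dimensional quotients of the filtration $\{\xi^nJ\}$ as $q^n$ times a fixed operator. So $\Phi-1$ is bijective on almost all of them, and the contribution is $0$.
\end{itemize}
Hence the index is $-\sum\max(0,l'r-lr')$, summed over pairs of roots on the same side.

Place the vertex of $P_M$ with the largest exponent of $\eta$ at the origin. Descend from it along the side of $\nu'$. A unit step on the edge $\nu$ changes $\nu'$ by $lr'-l'r$, and by convexity the negative changes come first. So the sum over the roots of $M$ is $-\min_{P_M}\nu'$. By (\ref{eq:mixed}) the index is $-P_M\cdot P_N$. \qed

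\section{The class of a coordinate}

We now attach to each coordinate a vector in a lattice. The vector depends on the frame $(u,v)$, but we will see that the inner products do not.

\begin{definition}\label{def:L}\rm
Let $\mathcal L$ be the direct sum of the following two groups. The first consists of the finitely supported families of integers $\ell_\nu$ with $\sum\ell_\nu\nu=0$, viewed as differences of polygons. The second is free on symbols $\epsilon_{\nu,b,j}$, where $\nu$ is a direction, $b\in k^\times/q^{\Z}$ and $j\geq1$. We extend the mixed area to $\mathcal L$ by declaring each symbol to have square $-1$ and to be orthogonal to the polygons and to the other symbols.

For a split module $M$ over an extension of $k$, put
\[
[M]=P_M-\sum m_{\nu,b,j}\,\epsilon_{\nu,b,j},
\]
where $m_{\nu,b,j}$ is the number of Jordan blocks of $t_\nu$ on $M_{\nu,b}$ that have size at least $j$.
\end{definition}

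\noindent Only the {\it constant} roots, meaning those in $k$, contribute symbols. The form on $\mathcal L$ is {\it Lorentzian}: the orthogonal complement of a vector of positive square is negative definite. For polygons this is the Hodge index theorem on toric surfaces \cite[Section 5.4]{Ful}.

Let $c,c'$ be indeterminates, and put $K=k(c)$, $K'=k(c')$ and $L=k(c,c')$. Unmarked tensor products of fields are over $k$. Fix a frame $(U,V)$, and put $R=k(U)[V^{\pm1}]$. We view $D$ as an $A_K$-module, with $c$ acting as left multiplication by $U$.

\begin{lemma}\label{lem:H}
The $A_K$-module $D$ has a smallest nonzero submodule $H=H_U$, and $VH=H$. Write $U=f_1f_2^{-1}$ with $f_1,f_2\in A$, and put $f=cf_2-f_1$. Then $H$ is a subquotient of $A_K/fA_K$. Both modules are split and have the same nonconstant roots. These are $c/\lambda$ and $\lambda'/c$, in the two directions of Corollary \ref{cor:two}.
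\end{lemma}
\pf The submodule generated by $1$ is a quotient of $A_K/fA_K$, so it contains a simple module $H$. Any two nonzero $A$-submodules of $D$ intersect, so $H$ is the smallest submodule. Also $VH$ is a simple submodule, so $VH=H$.

Since $f=(c-U)f_2$, Corollary \ref{cor:two} shows that the roots of $f$ are constant apart from the two named. Put $D'=K\otimes D$. Then
\begin{equation}\label{eq:gen}
(A_K/fA_K)\otimes_AD=D'/(c-U)D'\cong D
\end{equation}
has dimension one over $D$. So each composition factor other than $H$ is $A$-torsion. It is then a quotient of $A_K/f'A_K$ with $0\neq f'\in A$, and so its roots are constant. \qed

\noindent We write $[U]=[H_U]$. This class is unchanged if $U$ is conjugated, or replaced by a coordinate that generates the same field $k(U)$.

For a small module $M$ over $A_K$, let $M^\vee=\Ext^1(M,A_K)$. This is the cokernel of $\eta-T$ on row vectors. So $M\mapsto M^\vee$ is an exact duality between small right modules and small left modules.

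\begin{lemma}\label{lem:dual}
$H^\vee$ is isomorphic to a nonzero $(A,R)$-subbimodule of $D$. Here $c$ acts as right multiplication by $U$, and the map induced by $V$ acts as right multiplication by an element of $k(U)^\times V^{\pm1}$.
\end{lemma}
\pf Since $\Ext$ commutes with Ore localization, (\ref{eq:gen}) gives $D\otimes_AH^\vee=D'/D'(c-U)\cong D$. The simple module $H^\vee$ embeds in this. The map induced by $V$ commutes with $A$, so it is right multiplication by an element of $D$. That element commutes with $U$ up to $q^{\pm1}$. \qed

\noindent Let $N$ be a split $A_{K'}$-module. From the presentation by $\eta-T$ we get
\begin{align}
\Ext^1(H_L,N_L)&=(N\otimes_AH^\vee)\otimes_{K'\otimes K}L,\label{eq:e1}\\
\Ext^1(N_L,H_L)&=(H\otimes_AN^\vee)\otimes_{K\otimes K'}L.\label{eq:e2}
\end{align}
The two $\Hom$ groups are given by the same formulas with $\Tor_1^A$. They vanish because $H$ and $H^\vee$ are flat over $A$. So Proposition \ref{prop:ext} applies. As $K\cap K'=k$, only constant roots contribute to $\Ext^1(\hat H_L,\hat N_L)$. Counting Jordan blocks, we find
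\begin{equation}\label{eq:ker}
[U]\cdot[N]=\dim\ker\bigl(\Ext^1(H_L,N_L)\to\Ext^1(\hat H_L,\hat N_L)\bigr)\;\geq\;0 .
\end{equation}

Now let $U'$ be a second coordinate. Apply Lemma \ref{lem:H} to $U'$, with $(U,V)$ in the role of $(u,v)$, and multiply on the right by $R$. We see that $D$ has a smallest nonzero $(k(U'),R)$-subbimodule $B_0$. We let $c'$ act on the left as $U'$, and $c$ on the right as $U$.

\begin{definition}\rm
Put $d(U,U')=\dim_L(B_0\otimes_{K'\otimes K}L)$.
\end{definition}

\noindent The ring $R$ depends only on $U$, and the definition makes no use of $(u,v)$. Hence
\begin{equation}\label{eq:inv}
d(\phi U,\phi U')=d(U,U')
\end{equation}
for every $\K$-algebra automorphism $\phi$ of $D$.

\begin{lemma}\label{lem:zero}
If $d(U,U')=0$, then $U'$ is conjugate to a generator of $k(U)$.
\end{lemma}
\pf Some nonzero $w\in B_0$ is killed by an irreducible polynomial $h(c',c)$ that involves both variables. Put $W=k(U')\,w\,k(U)$. The spaces $WV^n$ are killed by the pairwise coprime polynomials $h(c',q^{-n}c)$, so their sum is direct. Thus $WR$ is free over $R$ of rank $\dim_KW$. Since $D$ has rank one over $R$, we get $w^{-1}U'w\in k(U)$. This element is a coordinate, so it generates its centralizer $k(U)$. \qed

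\begin{proposition}\label{prop:d}
If $d(U,U')\ne0$, then $d(U,U')=[U]\cdot[U']$.
\end{proposition}
\pf Let $H'=H_{U'}$, defined over $K'$. Write $\mathcal E=\Ext^1(H_L,H'_L)$ and $\mathcal E'=\Ext^1(H'_L,H_L)$, and let $\mathcal E_0\subseteq\mathcal E$ be the kernel in (\ref{eq:ker}). By (\ref{eq:seq}) we have $\mathcal E_0^*\subseteq\mathcal E'$. Left multiplication by $V$ on $H$ induces a bijection $\theta$ on all these spaces. It is semilinear for $c\mapsto qc$, $c'\mapsto c'$. In this proof, subspaces are understood to be $\theta$-stable.

Call a finite dimensional $L$-space with such a bijection {\it rational} if it is spanned by finite dimensional $K$-subspaces. The union of those subspaces is a $K'\otimes K$-module, so it spans every $L$-subspace that it is intersected with. Hence subspaces, quotients and duals of rational spaces are rational. By the last formula in Proposition \ref{prop:ext}, the space $\Ext^1(\hat H_L,\hat H'_L)$ is rational: it is spanned by the images of the spaces $\Hom_K(H_{\nu,b},K)\otimes m$ with $m\in H'_{\nu,b}$.

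By (\ref{eq:e1}), (\ref{eq:e2}), Lemma \ref{lem:dual} and flatness, $\mathcal E$ and $\mathcal E'$ are the localizations of the products
\[
B=H'H^\vee\subseteq D,\qquad\qquad B'=HH'^\vee\subseteq D .
\]
Here $B$ is a $(k(U'),R)$-bimodule and $B'$ is an $(R,k(U'))$-bimodule. Recall that $D$ is torsion free of rank one over $R$, on each side.

The $K'\otimes K$-torsion of $B$ is a subbimodule. It does not contain $B_0$, since $d(U,U')\neq0$. So it is zero, and $B\subseteq\mathcal E$. Put $\mathcal S=B_0\otimes L$. Every nonzero $L$-subspace of $\mathcal E$ meets $B$, and so contains $\mathcal S$. If $\mathcal S$ were rational, then clearing denominators would give a nonzero $R$-torsion element of $D$. So $\mathcal S$ is not rational, and therefore $\mathcal S\subseteq\mathcal E_0$. On the other hand $B/B_0$ is $R$-torsion, so $\mathcal E_0/\mathcal S$ is rational.

The space $\mathcal E'$ has the subquotient $\mathcal S^*$, so it is not rational. If the $K\otimes K'$-torsion of $B'$ were nonzero, then the quotient by it would be $R$-torsion, and $\mathcal E'$ would be rational. So $B'\subseteq\mathcal E'$, and as before $\mathcal E'$ has no nonzero rational subspace. But $(\mathcal E_0/\mathcal S)^*\subseteq\mathcal E_0^*\subseteq\mathcal E'$ is rational. Hence $\mathcal E_0=\mathcal S$, and (\ref{eq:ker}) completes the proof. \qed

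\begin{theorem}\label{thm:iso}
For all coordinates $U,U'$ we have $[U]\cdot[U]=0$ and $d(U,U')=[U]\cdot[U']$.
\end{theorem}
\pf The class of a monomial coordinate is a segment. By Lemma \ref{lem:zero} and a comparison of valuations, $d(u,u^nv)$ and $d(v,u^nv)$ are nonzero for $n\geq 1$. By Proposition \ref{prop:d} they equal $1$ and $n$. Put $C_n=[U^nV]$ for $n\geq0$. By (\ref{eq:inv}) and Proposition \ref{prop:d}, we have $[U]\cdot C_n=1$, and $C_0\cdot C_n=n$ for $n\geq1$.

By (\ref{eq:ker}), the squares of $[U]$ and $C_n$ are nonnegative. Suppose that $[U]\cdot[U]=\delta>0$. Then $C_n=[U]/\delta+w_n$, where $w_n$ lies in the negative definite space $[U]^\perp$ and $-w_n\cdot w_n\le1/\delta$. So $C_0\cdot C_n\leq2/\delta$ for all $n$, a contradiction. Hence $[U]\cdot[U]=0$.

Finally, if $d(U,U')=0$ then $[U']=[U]$ by Lemma \ref{lem:zero}. \qed

\section{The lattice $\mathcal V$}

Let $\mathcal V\subseteq\mathcal L$ be the subgroup spanned by the classes of coordinates. Let $\tilde G$ be the group of $\K$-algebra automorphisms of $D$ that preserve $D_F$. It maps onto $G$, and the kernel is the Galois group $\Aut(k/F)$.

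The lattice $\mathcal V$ contains the vector $[u]+[v]$ of square $2$, so its form is nondegenerate. By (\ref{eq:inv}) and Theorem \ref{thm:iso}, the rule $\phi[U]=[\phi U]$ therefore defines an action of $\tilde G$ on $\mathcal V$ by isometries. The Galois group acts by permuting the indices $b$ of the symbols $\epsilon_{\nu,b,j}$.

We will need two more invariants. For $C\in\mathcal L$ define
\[
\mu_\nu(C)=\ell_\nu(C)-\sum_{b,j}C\cdot\epsilon_{\nu,b,j},\qquad
\per(C)=\prod_{\nu,b,j}b^{\,C\cdot\epsilon_{\nu,b,j}}\in k^\times/\Gamma ,
\]
and put $\kappa=\sum_\nu\mu_\nu$. For the class of a module, $\mu_\nu$ counts the nonconstant roots in direction $\nu$.

\begin{lemma}\label{lem:per}
For $\phi\in\tilde G$ and $C\in\mathcal V$ we have $\mu_{\phi\nu}(\phi C)=\mu_\nu(C)$ and
\[
\per(\phi C)=\phi(\per C)\prod_\nu\lambda_\nu(\phi)^{\mu_\nu(C)} .
\]
\end{lemma}
\pf By additivity we may take $C=[U]$. By Lemmas \ref{lem:bal} and \ref{lem:H}, $\per[U]=\lambda/\lambda'$ in the notation of Corollary \ref{cor:two}. Now use Lemma \ref{lem:val}. \qed

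\noindent For $b\in k^\times$ abbreviate $\epsilon_b=\epsilon_{\nu_0,b,1}$. For $a\in F^\times$, let $\Delta$ be the Newton polygon of $Z=u+au^{-1}+v$. Its vertices are $(\pm1,0)$ and $(0,1)$. Its slanted edges have the directions $\nu_\pm=(\pm1,-1)$, and the roots of $Z$ there are $-a^{-1}$ and $-1$. Let $\epsilon_+,\epsilon_-$ be the corresponding symbols with $j=1$, and put
\[
\pi_a=\Delta-\epsilon_+-\epsilon_- .
\]
Then $\pi_a\cdot\pi_a=0$ and $\per(\pi_a)=a^{-1}$. Also $\mu_{\nu_0}(\pi_a)=2$, and $\mu_\nu(\pi_a)=0$ for $\nu\ne\nu_0$.

\begin{lemma}\label{lem:inV}
$\mathcal V$ contains $\pi_a$, $2\epsilon_b$ and $\epsilon_b-\epsilon_{b'}$.
\end{lemma}
\pf We use the coordinates $u+v$, $au^{-1}+v$ and
\[
U_b=(u-b)v^{-1},\qquad U'=(v-1)u^{-1},\qquad U''=(u-b)u^{-1}v^{-1}+bu^{-1}.
\]
For each such $U$, the Newton polygon of $c-U$ is a unimodular triangle, or a unit square whose two nonconstant roots lie on adjacent edges. By Lemmas \ref{lem:bal} and \ref{lem:H}, $H_U$ has all the roots of $c-U$. Let $\Delta_0$ be the standard triangle. For a suitable symbol $\epsilon'$ we obtain
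\[
[U_b]=\Delta_0-\epsilon_b,\qquad [U']=\Delta_0-\epsilon',\qquad [U'']=[u]+[v]-\epsilon_b-\epsilon'.
\]
We also obtain $\pi_a=[u+v]+[au^{-1}+v]-[v]$. The result follows. \qed

\noindent On $\pi_a^\perp$ the form is negative semidefinite, and its radical is spanned by $\pi_a$. There we write $\|C\|^2=-C\cdot C$. The following estimate is the source of the number $25$.

\begin{lemma}\label{lem:gap}
Let $U$ be a coordinate and put $h=[U]\cdot\pi_a$. Then $h>0$. The numbers $m=[U]\cdot\epsilon_{\nu_0,b,j}$ satisfy $0\leq m\leq h$, and
\[
\sum_{b,j} m(h-m)\leq4h^2 .
\]
\end{lemma}
\pf The vectors $[U]$ and $\pi_a$ are isotropic and have positive product with $[u]+[v]$. Their invariants $\mu_\nu$ show that they are not proportional. So $h>0$. Applying (\ref{eq:ker}) to $N=A_{K'}/(Z-b-ab^{-1})A_{K'}$ gives $h\geq[U]\cdot\epsilon_b$. Hence $m\le h$.

Let $C$ be obtained from $[U]$ by deleting the symbols of direction $\nu_0$. Write $\ell=\ell_{\nu_0}(C)$ and $m_\pm=C\cdot\epsilon_\pm$. Since $[U]$ is isotropic, $\sum m^2=C\cdot C$. Also $\sum m\leq\ell$. So it is enough to show that $h\ell-C\cdot C\leq4h^2$.

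By (\ref{eq:mixed}),
\[
h+m_++m_-=\sum_{\nu\neq\nu_0}\ell_\nu\max\bigl(|\nu(u)|,-\nu(v)\bigr),
\]
and each maximum is at least $1$. From $\sum\ell_\nu\nu=0$ we get $\ell=-\sum_{\nu\ne\nu_0}\ell_\nu\nu(v)$ and $2m_\pm\leq\sum\ell_\nu|\nu(u)|$. Therefore:
\begin{enumerate}
\item[(a)] the multiplicities of the symbols in $C$ other than $\epsilon_\pm$ have sum at most $h$;
\item[(b)] $\ell\leq h+m_++m_-$ and $|m_+-m_-|\leq h$.
\end{enumerate}
Replace $C$ by $C-n\pi_a$, where $n=\min(m_+,m_-,\ell/2)$. This preserves $h\ell-C\cdot C$ as well as (a) and (b), and the edge lengths stay nonnegative. Now one of $m_+,m_-,\ell$ is zero, so $\ell\leq2h$ by (b).

The polygon of $C$ has edges of length at least $m_\pm$ in the directions $\nu_\pm$. So twice its area is at least $2m_+m_-$. Hence
\[
C\cdot C\geq2m_+m_--m_+^2-m_-^2-h^2\geq-2h^2,
\]
and the result follows. \qed

\section{Rulings and walls}

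From here on, a coordinate means a coordinate of $D_F$. Its class is Galois invariant.

\begin{definition}\label{def:data}\rm
Let $I$ be a set. For each $i\in I$ take $a_i\in F^\times$, together with a monic, separable, irreducible $p_i\in F[X]$ of degree $e_i\geq25$. Put $\gamma_i=a_i^{e_i}/p_i(0)^2$. We call these data {\it admissible} if (i), (ii) hold for all $\sigma\in\Aut(F/\K)$.
\begin{enumerate}
\item[(i)] $\sigma(\gamma_i)\gamma_i\notin\Gamma$ for all $i$.
\item[(ii)] $\sigma(a_i)\notin a_j(F^{\times})^2\,\Gamma$ for all $i\neq j$.
\end{enumerate}
\end{definition}

\noindent Fix admissible data. The roots of $p_i$ have the same norm, so they are distinct modulo $q^{\Z}$. Put
\[
\pi_i=\pi_{a_i},\qquad\qquad \rho_i=\sum_{p_i(b)=0}(\epsilon_b-\pi_i/2).
\]
Then $2\rho_i\in\mathcal V$, $\rho_i\cdot\pi_i=0$ and $\|\rho_i\|^2=e_i$. Moreover $\mu_\nu(\rho_i)=0$ for all $\nu$, and $\per(2\rho_i)=\gamma_i$.

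\begin{definition}\rm
For $\phi\in\tilde G$, we call $\pi=\phi\pi_i$ a {\it ruling} of {\it type} $i$, and we call $\phi\rho_i$ a {\it wall} of $\pi$.
\end{definition}

\begin{lemma}\label{lem:orth}
Each ruling has only one type. Distinct walls of a ruling are orthogonal.
\end{lemma}
\pf Suppose $\phi\pi_i=\pi_j$. By Lemma \ref{lem:per}, $a_j\in\phi(a_i)\lambda_{\nu_0}(\phi)^{-2}\Gamma$. So $i=j$ by condition (ii).

Now suppose $\phi\pi_i=\pi_i$ and $\phi\rho_i\cdot\rho_i\neq0$. Then $\phi\epsilon_b\cdot\epsilon_{b'}\neq0$ for some roots $b,b'$ of $p_i$. This product is an integer. To see this, choose $b''$ with $\phi\epsilon_b\cdot\epsilon_{b''}=0$. The product then equals $\epsilon_b\cdot\phi^{-1}(\epsilon_{b'}-\epsilon_{b''})$, which is an integer by Lemma \ref{lem:inV}.

The vectors $\phi\epsilon_b$ and $\epsilon_{b'}$ have norm $1$ in $\pi_i^\perp$. By the Cauchy--Schwarz inequality, $\phi\epsilon_b\equiv\pm\epsilon_{b'}$ modulo $\pi_i$. Comparing values of $\kappa$, we find $\phi(\epsilon_b-\pi_i/2)=\pm(\epsilon_{b'}-\pi_i/2)$. The Galois group is normal in $\tilde G$ and transitive on the roots of $p_i$. Summing over Galois orbits gives $\phi\rho_i=\pm\rho_i$. The minus sign is excluded by Lemma \ref{lem:per} and condition (i). \qed

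\noindent We say that a wall $\rho$ {\it separates} coordinates $U,U'$ if $[U]\cdot\rho$ and $[U']\cdot\rho$ have opposite signs. A ruling separates $U,U'$ if one of its walls does. For a fixed ruling $\pi$ we write $\bar U=[U]/([U]\cdot\pi)$. Since $[U]$ and $[U']$ are isotropic,
\begin{equation}\label{eq:dist}
\|\bar U-\bar U'\|^2=\frac{2\,[U]\cdot[U']}{([U]\cdot\pi)([U']\cdot\pi)} .
\end{equation}

\begin{lemma}\label{lem:wall}
The following {\rm (i)--(iii)} hold for a ruling $\pi$ and coordinates $U,U'$.
\begin{enumerate}
\item[{\rm (i)}] Every wall $\rho$ of $\pi$ satisfies $|\bar U\cdot\rho|\geq\frac32\|\rho\|$.
\item[{\rm (ii)}] Only finitely many walls of $\pi$ separate $U,U'$. If one does, then $\|\bar U-\bar U'\|\geq3$ and $[U]\cdot\pi\leq[U]\cdot[U']$.
\item[{\rm (iii)}] Let $\pi'\neq\pi$ be a ruling with $[U]\cdot\pi'\leq[U]\cdot\pi$ and $[U']\cdot\pi'\leq[U']\cdot\pi$. Then $\pi$ does not separate $U,U'$.
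\end{enumerate}
\end{lemma}
\pf (i) We may assume that $\pi=\pi_i$ and $\rho=\rho_i$. Put $e=e_i$ and $h=[U]\cdot\pi$. By Galois invariance, $m=[U]\cdot\epsilon_b$ is the same for all roots $b$ of $p_i$. Lemma \ref{lem:gap} gives $e\,m(h-m)\leq4h^2$. So $(2m-h)^2\geq h^2(e-16)/e\geq9h^2/e$. Now use $[U]\cdot\rho=e(2m-h)/2$.

\noindent (ii) By (i), a separating wall satisfies $|(\bar U-\bar U')\cdot\rho|\geq3\|\rho\|$. Apply Lemma \ref{lem:orth}, Bessel's inequality and (\ref{eq:dist}).

\noindent (iii) The vectors $\pi,\pi'$ are isotropic and lie on the same half of the isotropic cone. They are not proportional, because $\kappa=2$ on both. So $\pi\cdot\pi'$ is a positive integer. Put $\bar\pi'=\pi'/(\pi\cdot\pi')$. As in (\ref{eq:dist}) we get $\|\bar U-\bar\pi'\|^2\leq2$ and $\|\bar U'-\bar\pi'\|^2\leq2$. Hence $\|\bar U-\bar U'\|\leq2\sqrt2<3$, and (ii) applies. \qed

\noindent Next we find an automorphism that carries $u$ across exactly one wall. If $e_i$ is even, put $\tilde p_i=p_i$. If $e_i$ is odd, put $\tilde p_i=(X-b_0)p_i$ with $b_0\in F^\times$. Let $2n$ be the degree of $\tilde p_i$. We require $\tilde p_i(0)\notin a_i^n\Gamma$. In the even case this follows from condition (i), and in the odd case we arrange it by the choice of $b_0$.

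\begin{definition}\label{def:omegai}\rm
Let $\omega_i$ be the automorphism $\omega_g$ of Lemma \ref{lem:omega}, for $a=a_i$ and $g=X^{-n}\tilde p_i(X)$.
\end{definition}

\begin{lemma}\label{lem:one}
The only ruling that separates $u$ and $\omega_iu$ is $\pi_i$, and its only wall that does so is $\rho_i$. Moreover $[u]\cdot\rho_i<0$.
\end{lemma}
\pf We first show that
\begin{equation}\label{eq:class}
[\omega_iu]=[u]+n\pi_i-\sum_{\tilde p_i(b)=0}\epsilon_b .
\end{equation}
In Lemma \ref{lem:H} we may take $f=\langle(c-X)g\rangle=\alpha(Z)+\beta(Z)u$. The Laurent polynomial $(c-X)g$ has extreme exponents $-n$ and $n+1$, so $\alpha,\beta$ are polynomials of degree exactly $n$. The Newton polygon of $f$ is therefore $n\Delta+[u]$, and the roots of $f$ are as follows.
\begin{itemize}
\item In direction $\nu_0$ the initial term is $(c-u)g(u)$. The roots are $c$ and the roots of $\tilde p_i$.
\item In each direction $\nu_\pm$ the root of $Z$ occurs $n$ times.
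\item In direction $-\nu_0$ there is one root. It must be the second nonconstant root.
\end{itemize}
By Lemmas \ref{lem:bal} and \ref{lem:H}, the module $H=H_{\omega_iu}$ has both nonconstant roots, some number $n'$ of roots in each direction $\nu_\pm$, and $2n'$ of the roots of $\tilde p_i$. By Galois invariance, $n'$ is $0$ or $n$. If $n'=0$, then Lemma \ref{lem:bal} for $H$ and for $A_K/fA_K$ gives $\tilde p_i(0)a_i^{-n}\in\Gamma$, which we have excluded. So $n'=n$.

The polygon $n\Delta+[u]$ has square $2n^2+2n$, and $[H]$ is isotropic. So the squares of the multiplicities in the directions $\nu_\pm$ add up to $2n^2$. In each of these two directions the multiplicities add up to $n$. Hence $\epsilon_\pm$ has multiplicity $n$, and (\ref{eq:class}) holds.

By (\ref{eq:class}), both $[u]$ and $[\omega_iu]$ have product $1$ with $\pi_i$. Their products with $\rho_i$ are $-e_i/2$ and $e_i/2$. The sum $[\omega_iu]-[u]+\rho_i$ is $0$ or $\pi_i/2-\epsilon_{b_0}$. So every other wall $\rho$ of $\pi_i$ has $|([\omega_iu]-[u])\cdot\rho|\leq\|\rho\|$, and it does not separate by Lemma \ref{lem:wall}(i). Any other ruling has product at least $1$ with both classes, so it does not separate by Lemma \ref{lem:wall}(iii). \qed

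\section{The homomorphism $\chi$}

We keep the admissible data of Definition \ref{def:data}. By recording the walls between two coordinates, we will obtain a homomorphism from $G$ to the free group $\mathcal F$ with basis $\{\tau_i\}_{i\in I}$.

\begin{lemma}\label{lem:order}
Only finitely many rulings $\pi$ separate two given coordinates $U,U'$. For these rulings the numbers $[U]\cdot\pi$ are distinct, and the numbers $[U']\cdot\pi$ come in the opposite order.
\end{lemma}
\pf The second assertion follows from Lemma \ref{lem:wall}(iii), applied to each pair of rulings in both orders. The numbers $[U]\cdot\pi$ are positive integers, and they are bounded by Lemma \ref{lem:wall}(ii). \qed

\noindent For a ruling $\pi$ of type $i(\pi)$, put
\[
n_\pi(U,U')=\frac12\sum_\rho\Bigl(\operatorname{sgn}([U']\cdot\rho)-\operatorname{sgn}([U]\cdot\rho)\Bigr),
\]
where $\rho$ runs over the walls of $\pi$. By Lemma \ref{lem:wall} this is a well-defined integer, and it satisfies $n_\pi(U,U')+n_\pi(U',U'')=n_\pi(U,U'')$. Define
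\[
w(U,U')=\prod_\pi\tau_{i(\pi)}^{\,n_\pi(U,U')}\in\mathcal F,
\]
where the product is over the rulings that separate $U,U'$, in increasing order of $[U]\cdot\pi$. By Lemma \ref{lem:order}, $w(U',U)=w(U,U')^{-1}$. By construction, $w(\phi U,\phi U')=w(U,U')$ for $\phi\in G$.

\begin{lemma}\label{lem:cocycle}
For any coordinates $U_1,U_2,U_3$ we have $w(U_1,U_2)w(U_2,U_3)=w(U_1,U_3)$.
\end{lemma}
\pf Say that a ruling {\it isolates} $U_l$ if it separates $U_l$ from both of the others. Not being separated by a given ruling is an equivalence relation. So a ruling that separates some pair isolates either exactly one of the three coordinates or all three.

Let $\{l,m,n\}=\{1,2,3\}$. Suppose that $\pi$ isolates $U_l$ and that $\pi'\neq\pi$ isolates $U_m$. We claim that $[U_l]\cdot\pi<[U_l]\cdot\pi'$. If not, then Lemma \ref{lem:order} gives
\[
[U_l]\cdot\pi'<[U_l]\cdot\pi,\qquad\qquad [U_m]\cdot\pi<[U_m]\cdot\pi' .
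\]
We now use Lemma \ref{lem:wall}(iii). If $[U_n]\cdot\pi'\leq[U_n]\cdot\pi$, then $\pi$ does not separate $U_l,U_n$. Otherwise $\pi'$ does not separate $U_m,U_n$. Either case is a contradiction, and the claim is proved.

By the claim, at most one ruling $\pi_0$ isolates all three coordinates. Also, in the product $w(U_l,U_m)$, the rulings that isolate only $U_l$ come first, then $\pi_0$, and then those that isolate only $U_m$. The first group contributes an element $w_l$ that does not depend on $m$. By Lemma \ref{lem:order}, the last group contributes $w_m^{-1}$. So
\[
w(U_l,U_m)=w_l\;\tau_{i(\pi_0)}^{\,n_{\pi_0}(U_l,U_m)}\;w_m^{-1},
\]
where the middle factor is omitted if $\pi_0$ does not exist. The result follows from the additivity of $n_{\pi_0}$. \qed

\noindent Here is the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $G$ be the group of $\K$-algebra automorphisms of $D_F$, and let $(a_i,p_i)_{i\in I}$ be admissible data. Then
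\[
\chi:G\to\mathcal F,\qquad\qquad \chi(\phi)=w(u,\phi u)
\]
is a surjective homomorphism onto the free group with basis $\{\tau_i\}_{i\in I}$, and $\chi(\omega_i)=\tau_i$ for all $i$. The kernel of $\chi$ contains every tame automorphism, and every automorphism that fixes a coordinate. In particular, each $\omega_i$ is wild.
\end{theorem}
\pf By Lemma \ref{lem:cocycle} and the invariance of $w$,
\[
\chi(\phi\psi)=w(u,\phi u)\,w(\phi u,\phi\psi u)=\chi(\phi)\chi(\psi).
\]
By Lemma \ref{lem:one}, $\chi(\omega_i)=\tau_i$. For any coordinate $U$ we have
\[
\chi(\phi)=w(u,U)\,w(U,\phi U)\,w(u,U)^{-1},
\]
and this is trivial if $[\phi U]=[U]$. Inner automorphisms fix every class $[U]$. Each shear fixes $u$ or $v$, and $\Aut(F/\K)$ fixes both. \qed

\begin{corollary}\label{cor:field}
Let $F$ be a field with a separable extension of degree at least $25$, and let $q\in F^\times$ not be a root of unity. Then the group of $F$-algebra automorphisms of $D_F$ maps onto the free group on the set $F^\times/(F^{\times})^2\,\Gamma$, and every tame automorphism maps to $1$. In particular $D_F$ has wild automorphisms. This applies to every perfect field $F$ that is neither algebraically closed nor real closed.
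\end{corollary}
\pf Take $\K=F$. Let every $p_i$ be the minimal polynomial of a primitive element of a finite separable extension of degree $e\geq25$. Let the $a_i$ represent the classes of $F^\times/(F^{\times})^2\,\Gamma$. Replacing $a_i$ by $a_i\lambda^2$ multiplies $\gamma_i^2$ by $\lambda^{4e}$. The field $F$ contains $\Q$ or a rational function field, so $F^\times/\Gamma$ has elements of infinite order. Hence we can arrange that $\gamma_i^2\notin\Gamma$, and then the data are admissible. The last assertion follows from the Artin--Schreier theorem. \qed

\begin{corollary}\label{cor:uq}
Let $G$ be the group of $\K$-algebra automorphisms of the division ring of $U_q(\mathfrak{sl}_2)$. Then $G$ maps onto a free group of rank $|\K|$, and the kernel contains all tame automorphisms and all automorphisms of finite order. Every group of cardinality at most $|\K|$ is a quotient of $G$.
\end{corollary}
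\pf By Lemma \ref{lem:uq}, we may apply Theorem \ref{thm:main} with $F=\K(\Lambda)$ and with $q^2$ in place of $q$. Here $\Aut(F/\K)={\rm PGL}_2(\K)$. For $\zeta\in\K\setminus\{0,1\}$ put
\[
a_\zeta=\Lambda(\Lambda-1)(\Lambda-\zeta),\qquad\qquad p_\zeta=X^{26}+\Lambda X+\Lambda .
\]
The polynomial $p_\zeta$ is irreducible by Eisenstein's criterion, and its derivative is nonzero. The function $\gamma_\zeta=a_\zeta^{26}/\Lambda^2$ has three distinct zeros and only one pole. So $\sigma(\gamma_\zeta)\gamma_\zeta$ is never constant, and condition (i) holds.

The function $a_\zeta$ has odd order exactly at $0,1,\zeta,\infty$. By the invariance of the cross-ratio, condition (ii) holds if we keep one $\zeta$ from each of the usual classes of at most six values. The field $\K$ is infinite, so $|\K|$ values remain. Finally, a free group has no torsion. \qed

\section{Remarks}

We close with the history of the problem, the origins of the method, and the limits of our results.

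\begin{remark}\label{rem:hist}\rm
Alev and Dumas \cite{AD} introduced quantum Cremona transformations of $D_F$, and found the automorphisms of a completion of $D_F$. Artamonov and Cohn \cite{AC} showed that every endomorphism of $D_F$ is a product of elementary automorphisms and conjugation by a formal series. Fryer \cite{Fry} showed that such a conjugation can be an automorphism without being inner. The question of whether wild automorphisms exist is discussed in \cite[Section 2.1]{FryT}. As far as we know, the $\omega_i$ are the first automorphisms proved to be wild.
\end{remark}

\begin{remark}\rm
Like Nagata's automorphism, the $\omega_i$ become tame after an extension of scalars. Indeed
\[
\omega_{X-b}(u)=u+vu(u-b)^{-1},
\]
so $\omega_{X-b}$ is tame over $F(b)$ by Note \ref{note:tame}. Over $k$, every $\omega_g$ is a product of such maps and their inverses. Our results make no claim for algebraically closed or real closed $F$. We have not determined the kernel of $\chi$, and we have not tried to optimize the number $25$. Over $\mathbb C$, the commutative counterpart of $G$ has no wild elements, by a theorem of Blanc \cite{Bl}.
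\end{remark}

\begin{remark}\rm
The element $Z$ is the $q$-Toda Hamiltonian for $\mathfrak{sl}_2$, and the maps $\omega_{X-b}$ are closely related to its Baxter operators; see \cite{SS}. The embedding in the proof of Lemma \ref{lem:omega} is a variant of the one in \cite[Section 13.6]{SV}.
\end{remark}

\begin{remark}\rm
In commutative geometry, quotients of Cremona groups have been constructed by counting links at points of large degree. This idea is due to Lamy and Zimmermann \cite{LZ}, Schneider \cite{Sch}, and Blanc, Lamy and Zimmermann \cite{BLZ}. Free quotients appear in \cite{BSY}. Our walls are modeled on those links. The difference here is that the rulings $\pi_a$ have their two nonconstant roots in a single direction, while a coordinate has them in two directions. This is why $\chi$ does not see the shears. The lattice $\mathcal L$ imitates the Picard--Manin lattice \cite{Man}, and Lemma \ref{lem:wall}(iii) plays the role of the Behrstock inequality in \cite{BBF}.
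\end{remark}

\begin{remark}\rm
The material of Sections 5 and 6 is essentially known in the theory of $q$-difference equations; see \cite{PS}, \cite{RS}, \cite{Sab}. We gave proofs because we need it over arbitrary fields. Rains \cite{Rains} has developed the correspondence between difference equations and sheaves on noncommutative surfaces. The new step is Theorem \ref{thm:iso}. It shows that an arbitrary automorphism of the division ring, which is not assumed to come from any geometric construction, preserves the intersection form.
\end{remark}

\end{document}
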